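\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsthm,amssymb}
\usepackage[leqno]{amsmath}
\usepackage[textwidth=16.45cm, textheight=21.9cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{prob*}{Problem}
\newtheorem*{remk*}{Remark}

\def\zz{\mathbb{Z}}
\def\qq{\mathbb{Q}}
\def\cc{\mathbb{C}}
\def\ff{\mathbb{F}}
\def\UU{\mathcal{U}}
\def\Irr{{\rm Irr}}
\def\rk{{\rm rank}}

\begin{document}

\title[The Kimmerle Problem for Solvable Groups]{The Kimmerle Problem in Integral Group Rings of Solvable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a unit of order $n$ and augmentation $1$ in the integral group ring of a finite group $G$. Kimmerle asked whether $u$ becomes conjugate to an element of $G$ in the rational group algebra of a larger group. Equivalently, do the coefficients of $u$ at the elements of order $d$ add up to zero for every $d \neq n$? We show that the answer is negative for solvable groups. In fact, we determine exactly which values these sums can take for metanilpotent groups. The answer is positive for all such groups if and only if $n$ is a prime power or a product of two primes, and for every other $n$ there is a counterexample of derived length three.
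\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Let $G$ be a finite group and let $\UU_1(\zz[G])$ be the group of units of augmentation $1$ in its integral group ring. In $\qq[G]$, a unit is a commuting product of a semisimple unit and a unipotent unit, and one would like to know how far this structure is respected by the basis $G$. Two lines of work on this question meet in the paper of A.W. Hales, I.S. Luthar and I.B.S. Passi \cite{HLP}. One asks whether the two factors lie in $\zz[G]$. This is the multiplicative Jordan decomposition problem, studied for $Q_8 \times C_p$ by W. Kuo and W.-L. Sun \cite{KS}. The other concerns the coefficients of semisimple units, above all those of finite order, and it is the one we follow here. A unit $u$ of finite order equals its semisimple part, but for each prime $p$ it is the product of a $p$-part $u_p$ and a $p'$-part. This is the Jordan decomposition of $u$ modulo $p$, and both factors lie in $\zz[G]$. The question is whether the group elements occurring in $u$ reflect these decompositions for all primes at once.

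To be precise, let $|g|$ denote the order of $g \in G$. For $\alpha = \sum_{g \in G} \alpha_g g$, the {\it partial augmentations} and the {\it generalized traces} of $\alpha$ are
$$\varepsilon_g(\alpha) = \sum_{y \text{ conjugate to } g} \alpha_y \quad \text{and} \quad \tau_d(\alpha) = \sum_{|g| = d} \alpha_g.$$
Both are invariant under conjugation by units. H. Zassenhaus conjectured that every $u \in \UU_1(\zz[G])$ of finite order is conjugate in $\qq[G]$ to an element of $G$. This was disproved by F. Eisele and L. Margolis \cite{EM}. Among the weaker statements proposed in its place, a leading one is due to W. Kimmerle \cite[Problem~22]{Kim}.

\begin{prob*}[KP]
Let $u \in \UU_1(\zz[G])$ have finite order $n$. Is there a finite group $H$ containing $G$ such that $u$ is conjugate in $\qq[H]$ to an element of $G$?
\end{prob*}

Margolis and \'A. del R\'io \cite{MR2} showed that $u$ satisfies (KP) if and only if
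\begin{equation}
\label{eqBP}
\tau_d(u) = 0 \quad \text{for all } d \neq n.
\end{equation}
Thus (KP) is equivalent to Research Problem~44 of S.K. Sehgal \cite{Seh}, which generalizes a question of A.A. Bovdi. The answer is known to be positive in each of the following cases (see \cite[Section~5]{MR1} and \cite{BM}):
\begin{itemize}
\item[(i)]
$n$ is a prime, or $|G| < 288$;
\item[(ii)]
$G$ is metabelian \cite{DS}, which covers the groups of \cite{EM};
\item[(iii)]
$G$ has a Sylow tower, for instance when $G$ is supersolvable \cite{BKS};
\item[(iv)]
$u$ maps to $1$ modulo a nilpotent normal subgroup of $G$ \cite{MR2}.
\end{itemize}
For solvable $G$, M. Hertweck \cite{Her3} proved that $\varepsilon_g(u) \neq 0$ for some $g$ of order $n$. Whether (KP) holds for solvable groups is asked in \cite[Problem~6]{MR1} and again in \cite[Problem~2.13]{BM}.

We answer this question in the negative. More than that, we find all possible generalized traces for {\it metanilpotent} groups, that is, for extensions of a nilpotent group by a nilpotent group. For a positive integer $d$, let $d_p$ be the largest power of $p$ dividing $d$. It is known that $\tau_d(u) = 0$ unless $d$ divides $n$.

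\begin{thm}
\label{thmMain}
Let $n > 1$ and let $t_d$ be an integer for each divisor $d$ of $n$. There exist a finite metanilpotent group $G$ and a unit $u \in \UU_1(\zz[G])$ of order $n$ with $\tau_d(u) = t_d$ for all $d \mid n$ if and only if the following conditions hold.
\begin{itemize}
\item[(a)]
$t_1 = 0$.
\item[(b)]
$p$ divides $t_{p^k}$ whenever $p$ is a prime and $p^k$ is a proper divisor of $n$.
\item[(c)]
For each prime $p \mid n$ and each $p^i \mid n$ with $i \geq 0$,
$$\sum_{d_p = p^i} t_d = \begin{cases} 1 & \text{if } p^i = n_p, \\ 0 & \text{otherwise.} \end{cases}$$
\end{itemize}
In this case, $G$ can be chosen abelian-by-nilpotent, of derived length at most three, and such that $|G|$ and $n$ have the same prime divisors.
\end{thm}

Condition (c) says that \eqref{eqBP} is true for one prime at a time. By the theorem, the different primes are tied together by nothing beyond the classical conditions (a) and (b).

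\begin{cor}
\label{corMain}
The answer to {\rm (KP)} is positive for all units of order $n > 1$ and all metanilpotent groups if and only if $n$ is a prime power or a product of two distinct primes. For every other $n$, there are a solvable group $G$ of derived length three and a unit $u \in \UU_1(\zz[G])$ of order $n$ which is not conjugate to a group element in $\cc[H]$ for any group $H$ containing $G$.
\end{cor}

For example, $n = 12$ gives a counterexample whose order involves only the primes $2$ and $3$, and $n = 45$ gives one of odd order.

The use of bimodules to describe torsion units goes back to \cite{MRSW} and \cite{Wei}. The plan of constructing them locally and then gluing is that of G. Cliff and A. Weiss \cite{CW} and of Eisele and Margolis \cite{EM}. Our local construction is different. We start from a group element whose bimodule has many projective summands, and we use these summands to absorb the negative part of a small virtual bimodule.

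Section~\ref{sec2} shows that (a), (b) and (c) are necessary and describes their solutions. In Section~\ref{sec3} we construct units over $\qq$ and over the $\ell$-adic integers $\zz_\ell$. They are glued in Section~\ref{sec4}, where Theorem~\ref{thmMain} is proved. Section~\ref{sec5} gives an explicit group with a unit of order $12$ violating (KP). In Section~\ref{sec6} we check that derived length three is the least possible and show that (KP) does not pass to direct products.

\section{Generalized Traces in Metanilpotent Groups}
\label{sec2}

We rely on three known facts. The first is the Berman--Higman theorem \cite{Seh}, and the other two are due to Hertweck \cite{Her1, Her2}; see also \cite{Mar} and \cite[Proposition~2.5]{MR1}.

\begin{thm}
\label{thmKnown}
Let $G$ be a finite group and let $u \in \UU_1(\zz[G])$ have finite order $n$.
\begin{itemize}
\item[(i)]
If $g \in G$ is central and $\varepsilon_g(u) \neq 0$, then $u = g$.
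\item[(ii)]
If $\varepsilon_g(u) \neq 0$, then $|g|$ divides $n$.
\item[(iii)]
Let $P$ be a normal $p$-subgroup of $G$ such that $u_p$ maps to $1$ in $\zz[G/P]$. Then $u_p$ is conjugate in $\zz_p[G]$ to some $y \in P$, and $\varepsilon_g(u) = 0$ unless the $p$-part of $g$ is conjugate to $y$.
\end{itemize}
\end{thm}

\begin{lem}
\label{lemSylow}
Assume that $G$ has a normal Sylow $p$-subgroup $P$, and let $u \in \UU_1(\zz[G])$ have order $n$. If $\varepsilon_g(u) \neq 0$, then $|g|_p = n_p$.
\end{lem}

\begin{proof}
The image of $u_p$ in $\zz[G/P]$ has $p$-power order, while $G/P$ is a $p'$-group. By Theorem~\ref{thmKnown}(ii), its only nonzero partial augmentation is at $1$. So it equals $1$ by (i), and (iii) applies.
\end{proof}

\begin{prop}
\label{propNec}
Let $G$ be metanilpotent and let $u \in \UU_1(\zz[G])$ have order $n > 1$. Then the integers $t_d = \tau_d(u)$ satisfy {\rm (a)}, {\rm (b)} and {\rm (c)}.
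\end{prop}

\begin{proof}
Condition (a) is Theorem~\ref{thmKnown}(i). For (b) we follow J.A. Cohn and D. Livingstone \cite{CL}. Write $u = \sum \alpha_g g$. Modulo $p\zz[G]$ and the span of the additive commutators, $u^{p^k}$ is congruent to $\sum \alpha_g g^{p^k}$. Hence
$$\tau_1(u^{p^k}) \equiv t_1 + t_p + \cdots + t_{p^k} \pmod{p}.$$
If $p^k$ is a proper divisor of $n$, the left side is zero, and (b) follows by induction on $k$.

For (c), let $N$ be a nilpotent normal subgroup with nilpotent quotient, and let $N_0$ be the Hall $p'$-subgroup of $N$. Then $\overline{G} = G/N_0$ has a normal Sylow $p$-subgroup. If $v \neq 1$ is a power of $u_p$, then $\varepsilon_g(v) = 0$ for all $g \in N_0$ by Theorem~\ref{thmKnown}(i) and (ii), so $\overline{v} \neq 1$. Thus the order of $\overline{u}$ has $p$-part $n_p$. Since $|\overline{g}|_p = |g|_p$ for all $g \in G$, the sum in (c) is the sum of the coefficients of $\overline{u}$ at the elements whose order has $p$-part $p^i$. Now apply Lemma~\ref{lemSylow} to $\overline{u}$.
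\end{proof}

Next we solve the conditions. Let $[d]$, for $d \mid n$, be the standard basis of the group of integer vectors indexed by the divisors of $n$. We call a vector {\it elementary} if it has the form
\begin{equation}
\label{eqElem}
\kappa \, \big( [m] - [mp] - [mq] + [mpq] \big),
\end{equation}
where $p \neq q$ are primes, $m > 1$, $mpq \mid n$, and $\kappa$ lies in the ideal of $\zz$ generated by the prime divisors of $m$. So $\kappa$ is arbitrary unless $m$ is a power of a prime $r$, in which case $r \mid \kappa$.

\begin{lem}
\label{lemElem}
A vector $t = (t_d)$ satisfies {\rm (a)}, {\rm (b)} and {\rm (c)} if and only if $t - [n]$ is a sum of elementary vectors.
\end{lem}

\begin{proof}
The vector $[n]$ is a solution. So $t$ is a solution if and only if $t - [n]$ lies in the group $\mathcal{L}$ of vectors which satisfy (a) and (b) and for which all the sums in (c) are zero.

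The vector \eqref{eqElem} lies in $\mathcal{L}$. Indeed, (a) is clear. If one of its four indices is a power of a prime $r$, then so is $m$, and this gives (b). Given any prime $r$, we may assume $r \neq p$ by symmetry. Then $m$ and $mp$ have the same $r$-part, and so do $mq$ and $mpq$. Hence the sums in (c) vanish.

Conversely, let $a \in \mathcal{L}$ and go through the divisors $m > 1$ of $n$ in increasing order. Whenever $n/m$ has two distinct prime divisors $p$ and $q$, subtract \eqref{eqElem} with $\kappa = a_m$, which is allowed by (b). We end with a vector $a \in \mathcal{L}$ supported on $n$ and on divisors of the form $n/p^k$ with $k \geq 1$. Among these, $n/p^k$ is the only one with $p$-part $n_p/p^k$. So $a_{n/p^k} = 0$, and then $a_n = 0$ as well.
\end{proof}

\section{Local Units}
\label{sec3}

Throughout this section, $G = A \rtimes T$ is a finite group with $A$ abelian, and $h \in T$ and $x \in A$ are commuting elements of the same order $n > 1$. We call a character $\psi \in \Irr(A)$ {\it free} if no nontrivial element of $\langle h \rangle$ fixes it. For $\delta > 0$, consider the following condition.
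\begin{itemize}
\item[$({\rm F}_\delta)$]
If $\psi \in \Irr(A)$ and $\psi(x) \neq 1$, then the proportion of non-free characters in the $G$-orbit of $\psi$ is at most $\delta$.
\end{itemize}

Let $U = \langle c \rangle$ be a cyclic group of order $n$. Suppose that for each $i$ in a finite index set we are given
\begin{itemize}
\item[(D1)]
an element $h_i \in \langle h \rangle$ and two elements $y_i, z_i \in \langle x \rangle$ of coprime orders;
\item[(D2)]
two $\zz[U]$-lattices $L_i^+$ and $L_i^-$ such that the difference $\lambda_i$ of their characters satisfies $\lambda_i(c^j) = 0$ whenever $h_i^j = 1$.
\end{itemize}
Put
\begin{equation}
\label{eqW}
w_j = h^j + \sum_i \lambda_i(c^j) \, (y_i^j - 1)(z_i^j - 1) \, h_i^j \in \zz[G] \quad \text{for } j \in \zz.
\end{equation}
We look for a unit $u$ such that $u^j$ has the same partial augmentations as $w_j$ for every $j$. Set $K_i = 2(\rk \, L_i^+ + \rk \, L_i^-)$ and $K = \sum_i K_i$. We assume that
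\begin{equation}
\label{eqDelta}
({\rm F}_\delta) \text{ holds for some } \delta < \frac{1}{nK + 1}.
\end{equation}
The inequality is equivalent to $K \delta < (1 - \delta)/n$.

Let $R$ be $\qq$ or $\zz_\ell$, where $\ell$ is any prime. By a {\it bimodule} we mean an $(R[U], R[G])$-bimodule which is finitely generated and projective over $R[G]$. Tensor products with lattices for $U$ carry the diagonal action of $U$. For a bimodule $B$, the map $v \otimes b \mapsto v \otimes v^{-1} b$ ($v \in U$) shows that $R[U] \otimes_R B$ depends, up to isomorphism, only on the right module $B$.

If $g \in G$ satisfies $g^n = 1$ and commutes with an idempotent $f \in R[G]$, let $B(f, g)$ be the bimodule $f R[G]$ on which $c$ acts as left multiplication by $g$. Put $F = B(1, h)$.

Let $A_R$ be the largest subgroup of $A$ whose order is invertible in $R$. It is normal in $G$ and a direct factor of $A$, so we regard $\Irr(A_R)$ as a $G$-stable subset of $\Irr(A)$. Let $e_\psi$ be the primitive idempotent attached to $\psi \in \Irr(A_R)$. Since $y_i$ and $z_i$ have coprime orders, at least one of them lies in $A_R$. The expression \eqref{eqW} is symmetric in $y_i$ and $z_i$, so for the given $R$ we may assume that $y_i \in A_R$. Define
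$$f_i = \sum e_\psi, \quad \text{summed over the non-free } \psi \in \Irr(A_R) \text{ with } \psi(y_i) \neq 1.$$
This set of characters is stable under Galois conjugation and under $h$. So $f_i$ is an idempotent of $R[A_R]$ commuting with $h$ and $x$. Now put
\begin{align*}
B^{\pm} = \bigoplus_i \Big( & L_i^{\pm} \otimes \big( B(f_i, y_i z_i h_i) \oplus B(f_i, h_i) \big) \\
& \oplus L_i^{\mp} \otimes \big( B(f_i, y_i h_i) \oplus B(f_i, z_i h_i) \big) \Big).
\end{align*}
As right modules, $B^+$ and $B^-$ are both isomorphic to $\bigoplus_i (f_i R[G])^{K_i}$.

\begin{lem}
\label{lemTrace}
Let $S$ be a representation of $G$ over an algebraically closed field containing $R$, with character $\chi$. Then the traces of $c^j$ on $B^+ \otimes_{R[G]} S$ and on $B^- \otimes_{R[G]} S$ differ by $\chi(w_j) - \chi(h^j)$.
\end{lem}

\begin{proof}
Put $\beta_i = (y_i^j - 1)(z_i^j - 1) h_i^j$. The trace of $c^j$ on $B(f, g) \otimes_{R[G]} S = fS$ is $\chi(f g^j)$. So the first trace minus the second is $\sum_i \lambda_i(c^j) \chi(f_i \beta_i)$. It remains to see that $\chi(f_i \beta_i) = \chi(\beta_i)$ when $\lambda_i(c^j) \neq 0$. In this case $h_i^j \neq 1$ by (D2). Write $S = \bigoplus_\psi e_\psi S$ with $\psi \in \Irr(A_R)$. If $\psi$ is free, then $\beta_i$ maps $e_\psi S$ into a different summand. If $\psi(y_i) = 1$, then $\beta_i$ annihilates $e_\psi S$. So only the summands of $f_i S$ contribute to $\chi(\beta_i)$.
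\end{proof}

Thus $F + B^+ - B^-$ has the character we want. The next lemma allows us to remove the minus sign.

\begin{lem}
\label{lemSummand}
There is a bimodule $F'$ such that $F \simeq F' \oplus (R[U] \otimes_R B^-)$. Moreover, if $R = \qq$ and $S$ is a simple $\cc[G]$-module on which $x$ acts nontrivially, then $F' \otimes_{\qq[G]} S$ contains the regular representation of $U$.
\end{lem}

\begin{proof}
Let $R'$ be obtained from $R$ by adjoining a primitive $|A_R|$-th root of unity. Choose one character from each $\langle h \rangle$-orbit of free characters of $A_R$, and let $f \in R'[A_R]$ be the sum of their idempotents. The $n$ idempotents $h^j f h^{-j}$ are pairwise orthogonal. Therefore
\begin{equation}
\label{eqFree}
\bigoplus_{j=0}^{n-1} h^j f R'[G] \simeq R'[U] \otimes_{R'} f R'[G]
\end{equation}
is a direct summand of $R' \otimes_R F$, where on the right $U$ acts on the first factor only.

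Let $S$ be a simple left $R'[G]$-module. By Clifford's theorem, the characters $\psi$ with $e_\psi S \neq 0$ form one $G$-orbit, and all these spaces have the same dimension. Suppose that $\psi(x) \neq 1$ for some $\psi$ in this orbit. Then $({\rm F}_\delta)$ gives $\dim f_i S \leq \delta \dim S$ for all $i$, and $\dim f S \geq (1 - \delta) \dim S / n$. By \eqref{eqDelta},
\begin{equation}
\label{eqRoom}
\dim (B^- \otimes_{R[G]} S) = \sum_i K_i \dim f_i S < \dim f S.
\end{equation}
If there is no such $\psi$, then $f_i S = 0$ for all $i$, because $y_i$ is a power of $x$. So in every case the left side of \eqref{eqRoom} is at most the right side.

For a projective right $R'[G]$-module, the dimension of its tensor product with $S$ is proportional to the multiplicity of the corresponding indecomposable projective summand. Hence the right module $R' \otimes_R B^-$ is a direct summand of $f R'[G]$. By \eqref{eqFree}, the bimodule $R[U] \otimes_R B^-$ becomes a direct summand of $F$ after extending scalars to $R'$. Since $R'$ is free of finite rank over $R$, restricting scalars and using the Krull--Schmidt theorem shows that it is already a direct summand over $R$.

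For the last statement, note that \eqref{eqRoom} holds for the given $\cc[G]$-module $S$ by the same argument. The $U$-module $F \otimes_{\qq[G]} S$ contains $\dim fS$ copies of the regular representation, and fewer than that are removed in passing to $F'$.
\end{proof}

Let $X$ be the normal closure of $x$ in $G$, and let $e = |X|^{-1} \sum_{g \in X} g$, a central idempotent of $\qq[G]$.

\begin{prop}
\label{propLocal}
There is an element $u_R \in R[G]$ with $u_R^n = 1$ and the following properties.
\begin{itemize}
\item[(i)]
$\varepsilon_g(u_R^j) = \varepsilon_g(w_j)$ for all $g \in G$ and $j \in \zz$.
\item[(ii)]
$u_R e = h e$.
\item[(iii)]
If $R = \qq$, then every $n$-th root of unity is an eigenvalue of $u_R$ on every simple $\cc[G]$-module annihilated by $e$.
\end{itemize}
\end{prop}

\begin{proof}
Let $I$ be the augmentation ideal of $R[U]$, and put
$$M = F' \oplus (I \otimes_R B^-) \oplus B^+.$$
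As right modules, $M \simeq F' \oplus (B^-)^n \simeq F = R[G]$. So $c$ acts on $M$ as left multiplication by an element $u_R \in R[G]$ with $u_R^n = 1$. The character of $I$ is the regular character minus the trivial one. Hence $M$ has the same character as $F + B^+ - B^-$, and Lemma~\ref{lemTrace} gives $\chi(u_R^j) = \chi(w_j)$ for every character $\chi$ of $G$. This is equivalent to (i). Part (iii) follows from the last statement of Lemma~\ref{lemSummand}.

Each $f_i$ maps to zero in $R[G/X]$, since it involves only characters which are nontrivial on $y_i \in X$. So $B^{\pm} \otimes_{R[G]} R[G/X] = 0$, and $M$ and $F$ become isomorphic after tensoring with $R[G/X]$. This means that the images of $u_R$ and $h$ are conjugate by a unit of $R[G/X]$. Units lift from $R[G/X]$ to the semilocal ring $R[G]$. Replacing $u_R$ by a conjugate, we obtain (ii).
\end{proof}

\section{Global Units and the Proof of Theorem \ref{thmMain}}
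\label{sec4}

We need two standard results from arithmetic. First, the reduced norm of a central simple algebra over a finite extension of $\qq_\ell$ is surjective \cite[Section~33]{Rei}. Second, let $\Lambda$ be a finite dimensional simple $\qq$-algebra which is not a division algebra. Then the group of elements of reduced norm $1$ in $\Lambda$ is dense in the corresponding group over the finite adeles. This is a case of the strong approximation theorem \cite[Theorem~7.12]{PR}.

\begin{thm}
\label{thmGlobal}
Let $G$, $h$, $x$ and $w_j$ be as in Section~\ref{sec3}, and assume \eqref{eqDelta}. Then there is a unit $u \in \UU_1(\zz[G])$ of order $n$ such that $\varepsilon_g(u^j) = \varepsilon_g(w_j)$ for all $g \in G$ and $j \in \zz$.
\end{thm}

\begin{proof}
Let $v \in \qq[G]$ and $v_\ell \in \zz_\ell[G]$ be the units given by Proposition~\ref{propLocal}. By part (iii), $v$ has order $n$. Put $\Lambda = \qq[G](1 - e)$ and
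$$\eta = \frac{1}{n}(1 + v + \cdots + v^{n-1})(1 - e).$$
By (iii) again, the idempotent $\eta$ is different from $0$ and $1$ in each simple component of $\Lambda$. In particular, no such component is a division algebra. For $k = \qq$ or $k = \qq_\ell$, let $\mathbf{S}(k)$ be the group of units $b \in k[G]$ such that $be = e$ and $b$ has reduced norm $1$ in every simple component.

We claim that for each prime $\ell$ there is $b_\ell \in \mathbf{S}(\qq_\ell)$ with $b_\ell^{-1} v b_\ell \in \zz_\ell[G]$. For almost all $\ell$ we have $v \in \zz_\ell[G]$, and we take $b_\ell = 1$. Let $\ell$ be one of the remaining primes. By Proposition~\ref{propLocal}(i), the bimodules defined by $v$ and $v_\ell$ over $\qq_\ell$ have the same character, so they are isomorphic. Thus $v_\ell = b_\ell^{-1} v b_\ell$ for some unit $b_\ell$ of $\qq_\ell[G]$. As $v_\ell e = he = ve$, we may assume that $b_\ell e = e$.

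For every unit $a$ of the ring $\eta \qq_\ell[G] \eta$, the element $a + 1 - \eta$ commutes with $v$, because $v\eta = \eta v = \eta$. In each simple component of $\qq_\ell \otimes \Lambda$, its reduced norm is that of $a$. Since $\eta$ is nonzero in each such component, these reduced norms can be prescribed arbitrarily. Multiplying $b_\ell$ on the left by a suitable element $a + 1 - \eta$ proves the claim.

The elements of $\mathbf{S}(\qq_\ell)$ which are units of $\zz_\ell[G]$ form an open subgroup, and the product of these subgroups is open in the adelic group. By strong approximation, there is $b \in \mathbf{S}(\qq)$ such that $b_\ell^{-1} b$ is a unit of $\zz_\ell[G]$ for every $\ell$. Then
$$u = b^{-1} v b = (b_\ell^{-1} b)^{-1} (b_\ell^{-1} v b_\ell) (b_\ell^{-1} b)$$
lies in $\zz_\ell[G]$ for every $\ell$, and hence in $\zz[G]$. It is conjugate to $v$, so it has order $n$ and its powers have the required partial augmentations. Finally, $u$ has augmentation $1$ because $ue = he$.
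\end{proof}

It remains to find metanilpotent groups satisfying $({\rm F}_\delta)$ with $\delta$ as small as we please. Fix $n > 1$. For each prime $r \mid n$, choose a power $k_r$ of $r$, and let $\mu_r$ be the group of complex $k_r$-th roots of unity. Let
$$T_r = \mu_r \wr C_{n_r} = D_r \rtimes \langle s_r \rangle,$$
where $D_r = \mu_r^{n_r}$ and $s_r$ is the cyclic shift of the coordinates. This $r$-group acts by monomial matrices on $W_r = \zz[\mu_r]^{n_r}$, where $\zz[\mu_r]$ is the subring of $\cc$ generated by $\mu_r$. The vector $\omega_r = (1, \ldots, 1)$ is fixed by $s_r$. Put $T = \prod_{r \mid n} T_r$ and $h = \prod_{r \mid n} s_r$. For each prime $p \mid n$, define a $T$-module $A_p$ and an element $x_p \in A_p$ by
$$A_p = (\zz / n_p \zz)[T_p] \otimes_{\zz} \bigotimes_{r \neq p} W_r, \qquad x_p = \Big( \sum_{t \in T_p} t \Big) \otimes \bigotimes_{r \neq p} \omega_r,$$
where each factor of $T$ acts on its own tensor factor. Then $x_p$ has order $n_p$ and is fixed by $h$. Let $A = \bigoplus_p A_p$, let $x = (x_p)_p$, and let $G = A \rtimes T$. The elements $h$ and $x$ commute and have order $n$. Since $T$ is nilpotent and metabelian, $G$ is abelian-by-nilpotent of derived length at most three. The primes dividing $|G|$ are those dividing $n$.

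\begin{lem}
\label{lemGroup}
This group satisfies $({\rm F}_\delta)$ with $\delta = \sum_{r \mid n} n_r / k_r$.
\end{lem}

\begin{proof}
Let $\psi \in \Irr(A)$ with $\psi(x) \neq 1$, and let $T_\psi$ be its stabilizer in $T$. Choose $p$ with $\psi(x_p) \neq 1$. Every non-free character is fixed by an element of prime order in $\langle h \rangle$. So it suffices to show that an element $s \in \langle h \rangle$ of prime order $r$ fixes at most a proportion $n_r/k_r$ of the orbit of $\psi$. This proportion equals $|s^T \cap T_\psi| / |s^T|$, where $s^T$ is the conjugacy class of $s$. We have $s^T = E s$ with $E = [D_r, s]$. As $s$ moves every coordinate, the subgroup $E$ of $D_r$ projects onto each coordinate. In particular, $|s^T| \geq k_r$.

Suppose that $r = p$. The element $x_p$ is the sum of the translates of an element of $A_p$ by all $t \in T_p$. Hence $\psi(x_p)$ is the $|T_\psi \cap T_p|$-th power of an $n_p$-th root of unity. Since $\psi(x_p) \neq 1$, we get $|T_\psi \cap T_p| < n_p$, and the proportion is at most $n_p / k_p$.

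Suppose that $r \neq p$. The coordinates of $W_r$ give a decomposition $A_p = \bigoplus_i A_p^{(i)}$ such that $(\zeta_i)_i \in D_r$ acts on $A_p^{(i)}$ as multiplication by $\zeta_i$. If $\zeta_i \neq 1$, then $\zeta_i - 1$ divides $r$ in $\zz[\mu_r]$, so it acts invertibly on the $p$-group $A_p^{(i)}$. Choose $i$ such that $\psi$ is nontrivial on $A_p^{(i)}$. Then every element of $D_r \cap T_\psi$ has $i$-th coordinate $1$, so $E \cap T_\psi$ has index at least $k_r$ in $E$. The set $s^T \cap T_\psi$ is empty or a coset of $E \cap T_\psi$. So the proportion is at most $1/k_r$.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thmMain}]
The conditions are necessary by Proposition~\ref{propNec}. Assume that they hold. By Lemma~\ref{lemElem},
$$t = [n] + \sum_i \kappa_i \, \big( [m_i] - [m_i p_i] - [m_i q_i] + [m_i p_i q_i] \big),$$
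where each summand is elementary. Write $\kappa_i = \sum_r r \nu_{i,r}$, where $r$ runs over the prime divisors of $m_i$ and $\nu_{i,r} \in \zz$. Let $\rho_r$ be the permutation character of $U$ on $U / \langle c^r \rangle$, and put
$$\lambda_i = \kappa_i \cdot 1_U - \sum_r \nu_{i,r} \, \rho_r.$$
This is a difference of characters of two $\zz[U]$-lattices $L_i^+$ and $L_i^-$. It satisfies $\lambda_i(c) = \kappa_i$, and $\lambda_i(c^j) = 0$ whenever $m_i \mid j$.

The number $K$ is now fixed. Take $G$, $h$ and $x$ as in Lemma~\ref{lemGroup}, with all $k_r$ so large that \eqref{eqDelta} holds. Choose $h_i \in \langle h \rangle$ of order $m_i$, and choose $y_i, z_i \in \langle x \rangle$ of orders $(m_i p_i)_{p_i}$ and $(m_i q_i)_{q_i}$. Then (D1) and (D2) hold. By Theorem~\ref{thmGlobal}, there is a unit $u \in \UU_1(\zz[G])$ of order $n$ with the same partial augmentations as
$$w_1 = h + \sum_i \kappa_i \, (h_i - y_i h_i - z_i h_i + y_i z_i h_i).$$
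Since $\langle h, x \rangle = \langle h \rangle \times \langle x \rangle$, the four elements in the $i$-th bracket have orders $m_i$, $m_i p_i$, $m_i q_i$ and $m_i p_i q_i$. Hence $\tau_d(u) = t_d$ for every $d \mid n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corMain}]
If $n$ is a prime power or a product of two distinct primes, then there are no elementary vectors. So \eqref{eqBP} holds for metanilpotent groups by Proposition~\ref{propNec} and Lemma~\ref{lemElem}.

Otherwise, $pqr \mid n$ for some primes $p \neq q$ and $r$, where $r$ may equal $p$ or $q$. Apply Theorem~\ref{thmMain} to
$$t = [n] + r \, \big( [r] - [rp] - [rq] + [rpq] \big).$$
We obtain a unit $u$ of order $n$ with $\tau_r(u) = r$. For any group $H$ containing $G$, the function $\tau_r$ on $\cc[H]$ is invariant under conjugation and takes only the values $0$ and $1$ on $H$. So $u$ is not conjugate to an element of $H$. The derived length of $G$ is exactly three by Proposition~\ref{propMetab} below.
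\end{proof}

\begin{remk*}
Even $\tau_n(u)$ can vanish. For $n = 30$, the values
$$(t_1, t_2, t_3, t_5, t_6, t_{10}, t_{15}, t_{30}) = (0, 2, -3, 0, 1, -2, 3, 0)$$
satisfy (a), (b) and (c). So in Hertweck's theorem \cite{Her3} for solvable groups, the partial augmentation at a single class of elements of order $n$ cannot be replaced by the sum over all such classes.
\end{remk*}

\section{A Unit of Order $12$}
\label{sec5}

If we do not ask for a metanilpotent group, Theorem~\ref{thmGlobal} gives a counterexample which is easy to write down. Let $T \simeq C_{61} \rtimes C_{12}$ be the group of affine maps $i \mapsto ai + b$ of $\ff_{61}$ with $a^{12} = 1$. It acts on
$$A = \Big\{ (v_i) \in (\zz / 12 \zz)^{\ff_{61}} \;\Big|\; \sum_i v_i = 0 \Big\}$$
by permuting the coordinates. Let $G = A \rtimes T$. Let $h \in T$ be multiplication by an element of order $12$ in $\ff_{61}^{\times}$, and let $x \in A$ be the vector with $0$ in position $0$ and $1$ in the other $60$ positions. Then $h$ and $x$ commute and have order $12$. We write $A$ multiplicatively from now on.

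\begin{thm}
\label{thm12}
There is a unit $u \in \UU_1(\zz[G])$ of order $12$ with the same partial augmentations as
$$h + 2 \, (x^3 - 1)(x^4 - 1) \, h^6.$$
In particular, $\tau_2(u) = 2$, $\tau_4(u) = \tau_6(u) = -2$ and $\tau_{12}(u) = 3$.
\end{thm}

\begin{proof}
Since $61$ is prime to $12$, we have $A = [A, C_{61}]$. So the stabilizer $T_\psi$ of a nontrivial character $\psi$ of $A$ contains no nontrivial translation. If $T_\psi = 1$, the whole orbit of $\psi$ is free. Otherwise, $T_\psi$ is cyclic and fixes a unique point of $\ff_{61}$, and $\psi$ is non-free exactly when this point is $0$. The point depends $T$-equivariantly on $\psi$, so $({\rm F}_\delta)$ holds with $\delta = 1/61$.

Use a single index, with $h_1 = h^6$, $y_1 = x^3$ and $z_1 = x^4$. Let $L_1^+$ and $L_1^-$ be the lattices of rank one on which $c$ acts as $1$ and $-1$, respectively. Then $\lambda_1(c^j) = 1 - (-1)^j$, so (D1) and (D2) hold. Here $K = 4$ and $nK + 1 = 49 < 61$. Hence Theorem~\ref{thmGlobal} applies. The elements $h^6$, $x^3 h^6$, $x^4 h^6$ and $x^7 h^6$ have orders $2$, $4$, $6$ and $12$, which gives the generalized traces.
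\end{proof}

\section{Derived Length and Direct Products}
\label{sec6}

The following positive result is known (see \cite{DS} and \cite[Section~5]{MR1}). We include a short proof, since it shows that our counterexamples have the least possible derived length.

\begin{prop}
\label{propMetab}
If $G$ is metabelian, then \eqref{eqBP} holds for every unit $u \in \UU_1(\zz[G])$ of finite order $n$.
\end{prop}

\begin{proof}
Let $g \in G$ with $g^d = 1$, and let $N_d$ be the kernel of the endomorphism $1 + g + \cdots + g^{d-1}$ of the abelian group $G'$. Since $G/G'$ is abelian, $N_d$ is normal in $G$. The solutions of $y^d = 1$ in $gG'$ form the coset $g N_d$. This set is closed under conjugation, so $g N_d$ is central in $G/N_d$. By Theorem~\ref{thmKnown}(i), the sum of the coefficients of $u$ over $g N_d$ is $1$ if $u$ maps to $g N_d$, and is $0$ otherwise. Also $N_d \subseteq N_{d'}$ when $d \mid d'$.

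Summing over the cosets of $G'$, we find that $\sigma_d = \sum_{m \mid d} \tau_m(u)$ satisfies $0 \leq \sigma_d \leq \sigma_{d'}$ whenever $d \mid d'$. By condition (c), $\sigma_{n/p} = 0$ for each prime $p \mid n$. So $\sigma_d = 0$ for every proper divisor $d$ of $n$, and \eqref{eqBP} follows.
\end{proof}

Finally, our examples lie just outside the class of groups with a Sylow tower.

\begin{cor}
\label{corProd}
For any two distinct primes $p$ and $q$, there are $\{p, q\}$-groups $G_p$ and $G_q$, each with a normal Sylow subgroup, such that {\rm (KP)} holds for $G_p$ and for $G_q$ but fails for $G_p \times G_q$.
\end{cor}

\begin{proof}
Let $G = (A_p \oplus A_q) \rtimes T$ be the counterexample constructed in Section~\ref{sec4} for $n = p^2 q$. Put $G_p = A_p \rtimes T$ and $G_q = A_q \rtimes T$. The group $G_p$ has a normal Sylow $p$-subgroup, and $G_q$ has a normal Sylow $q$-subgroup. So both satisfy \eqref{eqBP}, either by \cite{BKS} or by Lemma~\ref{lemSylow} together with condition (c). On the other hand, $G$ embeds in $G_p \times G_q$, and an embedding of groups does not change generalized traces.
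\end{proof}

\end{document}
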